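\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{definicion}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\delta}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\id}{id}

\title{Global Invertibility and Equilibrium Equations in a Nonlocal Hyperelasticity that Allows for Fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

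\begin{document}

\maketitle

\begin{abstract}
We study a model of nonlocal hyperelasticity in which the stored energy is evaluated at the nonlocal gradients of all scales below the horizon, and then averaged.
Its natural space is a fractional Sobolev space of arbitrarily low order, and cracks and cavities can have finite energy.
The stored energy is required to blow up fast enough under compression, but no convexity of any kind is assumed.
We prove that minimizers exist and that every deformation of finite energy is injective almost everywhere.
In star-shaped domains we also prove that minimizers solve the weak Euler--Lagrange equation with an integrable stress, that every deformation is a limit in energy of smooth diffeomorphisms, and that the model $\Gamma$-converges, as the horizon vanishes, to the classical energy relaxed from diffeomorphisms.
The proofs rest on the fact that the heat flow acts on the family of nonlocal gradients as a translation of the scale.
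\end{abstract}

\section{Introduction}

The equilibrium configurations of a hyperelastic body $\O \subset \Rn$ are sought as minimizers of
\begin{equation}\label{eq:classical}
 \int_{\O} W (Du(x)) \, dx - \int_{\O} f \cdot u \, dx ,
\end{equation}
where $u : \O \to \Rn$ is the deformation, $f$ is the body force, and the stored energy $W(F)$ tends to infinity as $\det F \to 0^+$.
Two theorems of Ball are the basis of the subject: minimizers exist if $W$ is polyconvex and coercive \cite{Ball77}, and they are injective if $W$ grows fast enough and the boundary datum is injective \cite{Ball81}.
The blow-up of $W$ is needed to keep matter from interpenetrating, but it obstructs almost every further step, since neither $u + \e \f$ nor a mollification of $u$ need have finite energy.
Thus, existence beyond polyconvexity, the Lavrentiev phenomenon and the validity of the weak Euler--Lagrange equation all appear in the list of problems \cite{Ball02}.
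Lavrentiev gaps do occur \cite{FoHrMi03,AlKrMo23,BaHeMoRo26}, even though Sobolev homeomorphisms can be approximated in norm by diffeomorphisms (see \cite{IwKoOn11} for $n=2$ and the preprints \cite{OpenAI26} for $n=3$).
The usual remedy, due to Healey and Kr\"omer \cite{HeKr09}, is to add second gradients.
It yields a uniform lower bound on the Jacobian, and hence the equilibrium equations, at the price of making every deformation of class $C^1$.

Nonlocal theories such as peridynamics \cite{Silling00} go in the opposite direction: they lower the regularity so as to admit fracture and cavitation.
Bellido, Cueto and Mora-Corral \cite{BeCuMo24} replaced $Du$ in \eqref{eq:classical} with a nonlocal gradient $D^s_{\d} u = D (Q^s_{\d} * u)$ of order $0<s<1$ and horizon $\d>0$.
Here $Q^s_{\d}$ is an integrable kernel supported in $B(0,\d)$ that behaves like $|x|^{1-s-n}$ at the origin.
They proved the existence of minimizers for polyconvex $W$, in a space that contains cracks if $sp<1$ and cavities if $sp<n$, where $p$ is the coercivity exponent.
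Quasiconvexity and localization were treated in \cite{CuKrSc23}, and linearization in \cite{KrMoSe26,BeGa26}.

Two things are missing for this to be a theory of elasticity.
First, the Euler--Lagrange equation is derived in \cite{BeCuMo24} under growth conditions that exclude the blow-up of $W$.
Second, there is no counterpart of the invertibility theorem, and in that model there cannot be one.
Indeed, let $\zeta$ be a cut-off function equal to $1$ in a cube, and set
\[
 u_k (x) = x + \frac{2}{k} \, \zeta(x) \sin (k x_1) \, e_1 .
\]
By the Riemann--Lebesgue lemma, $D^s_{\d} u_k \to D^s_{\d} \id$ uniformly as $k \to \infty$, while $u_k$ reverses the orientation in about a third of the cube.
This interpenetration below the horizon is a known defect of peridynamic correspondence models \cite{TuRa14}.
Injectivity in fractional Sobolev spaces has been studied in \cite{ScSc23,HeMiMo26,HeLiMiZh26}, for weak limits of homeomorphisms or under a constraint of Ciarlet--Ne\v{c}as or (INV) type.
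Those results concern the range $sp>n-1$, in which there are no cracks.

In this article we show that both difficulties disappear if one exchanges the order of two operations.
Let $G^{\d}_t u$ be the gradient of the convolution of $u$ with a Gaussian of width $\d \sqrt{t}$, truncated at the horizon.
It is a nonlocal gradient, and $\int_0^1 G^{\d}_t u \; t^{-\frac{1+s}{2}} \, dt$ is another one, whose kernel has the same singularity as that of $D^s_{\d} u$.
So, in essence, the energy of \cite{BeCuMo24} first adds up the scales and then applies $W$.
We first apply $W$ and then add up the scales:
\begin{equation}\label{eq:I}
 I_{\d} (u) = \int_0^1 \int_{\O_{\d}} W \big( G^{\d}_t u (x) \big) \, dx \; \beta t^{\beta-1} \, dt , \qquad \beta = \frac{(1-s)p}{2} ,
\end{equation}
where $\O_{\d} = \O + B(0,\d)$.
The interactions still have finite range, frame indifference is inherited from $W$, and the order of differentiability is still $s$.
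For all $n \geq 2$, $0<s<1$ and $p>1$, under Dirichlet conditions and with no convexity assumption on $W$, we prove the following.
\begin{enumerate}[label=\alph*)]
\item Every deformation of finite energy is injective a.e.\ (Theorem \ref{th:invertibility}), although cracks and cavities are allowed in the ranges $sp<1$ and $sp<n$, respectively (Proposition \ref{pr:singular}).
\item Every deformation of finite energy is a limit in energy of smooth diffeomorphisms, so there is no Lavrentiev gap (Theorem \ref{th:density}).
\item Minimizers exist (Theorem \ref{th:existence}), their Piola--Kirchhoff stress is integrable, and they satisfy the weak Euler--Lagrange equation (Theorem \ref{th:EL}).
\item As $\d \to 0$, the functional $I_{\d}$ $\Gamma$-converges to the relaxation of $\int_{\O} W(Du) \, dx$ from the class of diffeomorphisms (Theorem \ref{th:Gamma}).
\end{enumerate}
To our knowledge, this is the first existence theorem for injective weak solutions of the Euler--Lagrange equation, with large data, in a model of finite elasticity whose deformations need not be continuous.

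The main step is the Euler--Lagrange equation.
The argument of \cite{HeKr09}, applied in the variables $(t,x)$, bounds $(G^{\d}_t u)^{-1}$ by $t^{-\kappa}$ for a small $\kappa>0$.
This is enough for injectivity, but the bound degenerates as $t \to 0$, so $u + \e \f$ may still have infinite energy.
We therefore let $u$ evolve by the heat flow for a time $\tau$ before perturbing it.
Up to small errors, this replaces $G^{\d}_t u$ with $G^{\d}_{t+\tau} u$, so it respects the orientation constraint and makes room for variations of size $\tau^{\kappa}$.
Comparing a minimizer with its own evolution, we find that its energy decays at small scales faster than \eqref{eq:I} requires.
Because of this gain, the cost of the evolution is of smaller order than $\tau^{\kappa}$ along a suitable sequence of times, and the first variation can be computed.

Evaluating the stored energy at several nonlocal gradients is an idea from computational peridynamics, where sub-horizons are used to remove zero-energy modes \cite{ChRoRoRe19}.
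Existence without convexity, by compactness, is known for other nonlocal energies \cite{BeMo14,EvPe26}, and is the easy part here too.
We also state the limits of our results.
They concern \eqref{eq:I}, and do not settle the problems of \cite{Ball02} for \eqref{eq:classical}.
The energy must control a large power of $F^{-1}$; an example in Section \ref{se:invertibility} shows that some condition of this kind is necessary.
Finally, in b), d) and the Euler--Lagrange equation the domain is assumed to be star-shaped.

The article is organized as follows.
Section \ref{se:setting} contains the definitions and assumptions, and Section \ref{se:calculus} the estimates that relate different scales.
In Section \ref{se:invertibility} we prove the invertibility theorem and discuss singular deformations.
Section \ref{se:approximation} is devoted to the approximation by diffeomorphisms.
It is used in Section \ref{se:equilibrium}, where we obtain minimizers and their equilibrium equations.
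In Section \ref{se:localization} we let the horizon tend to zero.

\section{Nonlocal gradients below the horizon and associated energy}\label{se:setting}

In this section we describe the model and fix the assumptions.

Throughout, $n \geq 2$ and $\O \subset \Rn$ is a non-empty bounded open set.
We fix $0<s<1$ and $1<p<\infty$, and set
\[
 \beta = \frac{(1-s)p}{2} , \qquad m(t) = \begin{cases} \beta t^{\beta-1} & \text{if } t>0 , \\ 0 & \text{if } t \leq 0 , \end{cases}
\]
so that $m$ is a probability density on $(0,1)$.
The norm of $L^p (\Rn)$ is written $\| \cdot \|_p$, the set of matrices with positive determinant is $\Rnn_+$, and $|F|$ is the operator norm of $F$.

Let $H_t (x) = (4 \pi t)^{-n/2} e^{-|x|^2/4t}$ be the heat kernel.
Fix a radial, radially nonincreasing $\chi \in C^{\infty}_c (B(0,1))$ with $\chi = 1$ in $B(0,\frac12)$, and define, for $0<t\leq 2$,
\[
 Q_t = \frac{\chi H_t}{\int_{\Rn} \chi H_t \, dx} , \qquad R_t = Q_t - H_t , \qquad Q^{\d}_t (x) = \d^{-n} Q_t (x/\d) .
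\]
All derivatives in $(t,x)$ of $(1-\chi) H_t$ are $O(e^{-c/t})$ in every Schwartz seminorm.
Therefore, setting $R_0=0$,
\begin{equation}\label{eq:R}
 t \mapsto R_t \text{ is smooth from } [0,2] \text{ into the Schwartz space, and } \int_{\Rn} R_t \, dx = 0 .
\end{equation}

\begin{definicion}
The nonlocal gradient of $u \in L^1_{\mathrm{loc}} (\Rn, \Rn)$ at scale $t$ is $G^{\d}_t u = D (Q^{\d}_t * u)$; that is,
\[
 G^{\d}_t u (x) = \int_{B(x,\d)} \frac{u(x)-u(y)}{|x-y|} \otimes \frac{x-y}{|x-y|} \, \rho^{\d}_t (x-y) \, dy , \qquad \rho^{\d}_t (z) = |z| \, |\nabla Q^{\d}_t (z)| .
\]
For $w \in L^p (\Rn,\Rn)$ we set $[w]_{\d} = \big( \int_0^1 \| G^{\d}_t w \|_p^p \, m(t) \, dt \big)^{1/p}$.
\end{definicion}

By \eqref{eq:R} and the thermic characterization of Besov spaces \cite{Triebel83}, $[w]_{\d}$ is finite exactly when $w \in W^{s,p} (\Rn,\Rn)$.
This explains the choice of $\beta$, but will not be used in the proofs.

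The assumptions on the stored energy $W : \Rnn \to [1,\infty]$ are the following, for some constants $c, C>0$ and $q>n+1$:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W$ is finite and of class $C^1$ in $\Rnn_+$, and $W = \infty$ outside $\Rnn_+$.
\item\label{W2} $W(F) \geq c \left( |F|^p + |F^{-1}|^q \right)$ for all $F \in \Rnn_+$.
\item\label{W3} $| DW(F) F^T | \leq C \, W(F)$ for all $F \in \Rnn_+$.
\end{enumerate}
The bound $W \geq 1$ is just a normalization, and \ref{W3} is the standard control of the Kirchhoff stress (see \cite{Ball02}).
Conditions \ref{W1}--\ref{W2} make $W$ lower semicontinuous in $\Rnn$.
A frame-indifferent, isotropic and polyconvex example is, with Frobenius norms,
\begin{equation}\label{eq:example}
 W(F) = 1 + \|F\|^p + \frac{\|\cof F\|^{q+n}}{(\det F)^{q+n-1}} .
\end{equation}
We define
\[
 b = \frac{1-s}{2} + \frac{n}{2p} , \qquad \kappa = \frac{(n+1) b + \frac{n}{2} + \beta}{q-n-1} ,
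\]
and assume, unless otherwise stated, that $q$ is so large that
\begin{equation}\label{eq:kappa}
 \kappa < \min \left\{ \frac18 , \frac{s}{4} , \beta \right\} .
\end{equation}
For instance, when $n=3$, $p=2$ and $s=\frac13$ this reads $q>82$.
We have not tried to optimize this condition.

We will use Hadamard's theorem in the following form: if $v \in C^1 (\Rn,\Rn)$ and $|Dv^{-1}| \leq L$ everywhere, where $Dv^{-1}$ is the inverse matrix of $Dv$, then $v$ is a diffeomorphism of $\Rn$ whose inverse is $L$-Lipschitz.
The boundary datum is a map $g \in C^{\infty} (\Rn,\Rn)$ with $\inf \det Dg > 0$ whose derivatives of each positive order are bounded.
Since $|G^{\d}_t g - Dg| \leq C \d$, there is $\d_0 \in (0,1]$ such that all the matrices $G^{\d}_t g (x)$ with $\d \leq \d_0$ lie in a fixed compact subset of $\Rnn_+$.
We always take $\d \leq \d_0$.

\begin{definicion}
The classes of admissible deformations and of admissible diffeomorphisms are
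\begin{align*}
 \A & = \{ g + w : \ w \in L^p (\Rn,\Rn) , \ w = 0 \text{ a.e.\ in } \Rn \setminus \O \} , \\
 \D & = \{ u \in g + C^{\infty}_c (\O,\Rn) : \ \det Du > 0 \text{ in } \Rn \} .
\end{align*}
Given $f \in L^{p'} (\O,\Rn)$, the total energy of $u \in \A$ is $E_{\d} (u) = I_{\d} (u) - \int_{\O} f \cdot u \, dx$, with $I_{\d}$ as in \eqref{eq:I}.
\end{definicion}

By Hadamard's theorem, the elements of $\D$ are indeed diffeomorphisms of $\Rn$.
For $u = g+w \in \A$ we have $Q^{\d}_t * w \in C^{\infty}_c (\O_{\d},\Rn)$, so $G^{\d}_t u = G^{\d}_t g$ outside $\O_{\d}$.

In the results in which $\d$ is fixed, the rescaling $u \mapsto \d^{-1} u (\d \, \cdot)$ reduces the proof to $\d=1$.
In that case we write $G_t$, $[w]$, $I$ and $E$.

\section{Calculus across scales}\label{se:calculus}

Here we collect three auxiliary results.
The first one shows that the energy controls the distance from a function to its averages.

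\begin{lem}\label{le:scales}
There exists $C>0$, independent of $\d$, for which the following holds.
\begin{enumerate}[label=\alph*)]
\item\label{item:scalesA} For all $w \in L^p (\Rn,\Rn)$ and $0 < t \leq 1$,
\[
 \| w - Q^{\d}_t * w \|_p \leq C \d \, t^{\frac{s}{2}} [w]_{\d} \qquad \text{and} \qquad \| w - H_t * w \|_p + \sqrt{t} \, \| D (H_t * w) \|_p \leq C t^{\frac{s}{2}} [w]_1 .
\]
\item\label{item:scalesB} For all $u = g+w \in \A$ we have $\| w \|_p^p + [w]_{\d}^p \leq C I_{\d} (u)$.
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{item:scalesA} we can assume that $\d=1$, by scaling, and that $[w]<\infty$.
Let $t_1 \in (0,1)$, to be fixed below.
There is $t_* \in (0,t_1)$ such that $v = Q_{t_*} * w$ satisfies $\| Dv \|_p \leq t_1^{-\beta/p} [w]$.
Set $N = [w] + \| Dv \|_p + \| w-v \|_p$, which is finite.
Splitting $w = (w-v) + v$ and using \eqref{eq:R}, we get
\[
 \| D (R_t * w) \|_p \leq C N \quad \text{and} \quad \| R_t * w \|_p \leq C t N , \qquad 0<t \leq 1 .
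\]
The function $h(t) = \| D (H_t * w) \|_p$ is nonincreasing, and $h(t) \leq \| G_t w \|_p + CN$.
Hence
\[
 t^{\frac{1-s}{2}} h(t) = t^{\frac{\beta}{p}} h(t) \leq \left( \int_0^t h^p \, m \right)^{\frac1p} \leq C N .
\]
It follows that $\| \partial_t H_t * w \|_p = \| \Delta H_t * w \|_p \leq C t^{-1/2} h(t/2) \leq C N t^{\frac{s}{2}-1}$, and an integration gives
\[
 \| w - H_t * w \|_p + \| w - Q_t * w \|_p \leq C_0 \, t^{\frac{s}{2}} N ,
\]
with $C_0$ independent of $t_1$.
Choose $t_1$ with $C_0 t_1^{s/2} \leq \frac12$.
Taking $t=t_*$ we obtain $\| w-v \|_p \leq N/2$, so $N \leq C [w]$ and \ref{item:scalesA} is proved.

As for \ref{item:scalesB}, the bound on $[w]_{\d}$ follows from \ref{W2}, the boundedness of $G^{\d}_t g$ and $W \geq 1$.
Now pick $t$ with $\| G^{\d}_t w \|_p \leq [w]_{\d}$.
Poincar\'e's inequality yields $\| Q^{\d}_t * w \|_p \leq C [w]_{\d}$, and we conclude by \ref{item:scalesA}.
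\end{proof}

The second one is a well-known consequence of \ref{W3}; compare \cite{Ball02}.

\begin{lem}\label{le:W}
For all $F \in \Rnn_+$ and $P \in \Rnn$ with $|P| \leq \frac12$,
\[
 W (F + PF) \leq (1 + C |P|) \, W(F) \qquad \text{and} \qquad | DW (F+PF) | \leq C \, W(F) \, |F^{-1}| .
\]
\end{lem}
\begin{proof}
Let $F_{\theta} = F + \theta P F$ for $\theta \in [0,1]$.
Then $F_{\theta} \in \Rnn_+$, $|P F F_{\theta}^{-1}| \leq 2 |P|$ and, by \ref{W3},
\[
 \frac{d}{d\theta} W(F_{\theta}) = \big( DW(F_{\theta}) F_{\theta}^T \big) \cdot \big( P F F_{\theta}^{-1} \big) \leq C |P| \, W(F_{\theta}) .
\]
This gives the first inequality.
The second follows from it, \ref{W3} and $|F_1^{-1}| \leq 2 |F^{-1}|$.
\end{proof}

The last one deals with translations of the weight $m$.

\begin{lem}\label{le:weight}
\begin{enumerate}[label=\alph*)]
\item\label{item:weightA} For all $t, T>0$,
\[
 \frac1T \int_T^{2T} | m(t-\tau) - m(t) | \, d\tau \leq C \, m(t) \min \left\{ 1 , \frac{T}{t} \right\} .
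\]
\item\label{item:weightB} Let $0<a<\min \{ 1, \beta \}$.
There is $c>0$ such that, for all $t, \eta>0$, the integral
\[
 \int_{\eta}^{\infty} \frac{m(t) - m(t-\tau)}{\tau^{1+a}} \, d\tau
\]
is positive, and is at least $c \, t^{-a} m(t)$ when $t \geq \eta$.
\end{enumerate}
\end{lem}
\begin{proof}
In \ref{item:weightA}, if $t \leq T$ then $m(t-\tau)=0$.
If $T \leq t \leq 4T$, the average of $m(t-\tau)$ is at most $(4T)^{\beta}/T \leq C m(t)$.
If $t \geq 4T$ we apply the mean value theorem.

The substitution $\tau = t y$ shows that the integral in \ref{item:weightB} equals $t^{-a} m(t) \, k(\eta/t)$, where
\[
 k(r) = \frac{r^{-a}}{a} \quad \text{for } r \geq 1 , \qquad k(r) = \frac1a + \int_r^1 \frac{1 - (1-y)^{\beta-1}}{y^{1+a}} \, dy \quad \text{for } 0 \leq r \leq 1 .
\]
If $\beta \geq 1$ then $k \geq \frac1a$ in $[0,1]$.
If $\beta<1$ then $k$ is increasing in $[0,1]$.
Moreover, Euler's formula
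\[
 \frac{\Gamma(z) \Gamma(\beta)}{\Gamma(z+\beta)} = \frac1z + \int_0^1 y^{z-1} \big( (1-y)^{\beta-1} - 1 \big) \, dy
\]
extends analytically from $\operatorname{Re} z>0$ to $z=-a$, and gives $k(0) = \frac{\Gamma(1-a) \Gamma(\beta)}{a \, \Gamma(\beta-a)} > 0$.
\end{proof}

\section{Global invertibility, fracture and cavitation}\label{se:invertibility}

In this section we prove the nonlocal counterpart of the invertibility theorem of \cite{Ball81}.
We start with a pointwise bound at each scale, obtained by the method of \cite{HeKr09}.
It does not require \eqref{eq:kappa}.

\begin{prop}\label{pr:pointwise}
Let $u \in \A$ satisfy $I_{\d} (u) < \infty$.
Then there exist $C>0$ and $t_0 \in (1,2)$, depending on $u$, such that
\[
 \det G^{\d}_t u (x) > 0 \quad \text{and} \quad \big| G^{\d}_t u (x)^{-1} \big| \leq C t^{-\kappa} \qquad \text{for all } (t,x) \in (0,t_0] \times \Rn .
\]
In particular, $Q^{\d}_t * u$ is a diffeomorphism of $\Rn$ whose inverse is $C t^{-\kappa}$-Lipschitz.
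\end{prop}
\begin{proof}
Let $\d=1$ and $u = g+w$, and write
\begin{equation}\label{eq:F}
 F(t,x) := G_t u (x) = D (H_t * w) (x) + B(t,x) , \qquad B(t,\cdot) := D (R_t * w) + (H_t + R_t) * Dg .
\end{equation}
By \eqref{eq:R} and the assumptions on $g$, the function $B$ is bounded and Lipschitz in $[0,2] \times \Rn$, with $B(0,\cdot) = Dg$.
Since $D(H_t * w) = H_{t/2} * D(H_{t/2} * w)$, Lemma \ref{le:scales} and H\"older's inequality give
\begin{equation}\label{eq:derivatives}
 | D_x F(t,x) | \leq C t^{-b-\frac12} , \qquad | \partial_t F(t,x) | \leq C t^{-b-1} , \qquad 0<t\leq 2 .
\end{equation}

Let $\sigma(t,x)$ be the least singular value of $F(t,x)$.
There is $c_0 \in (0,1)$ such that $\sigma(t,x) \geq c_0$ whenever $x \notin \O_1$.
Suppose that $\sigma(t_1,x_1) \leq \eta$ for some $t_1 \in (0,1]$, $x_1 \in \Rn$ and $0<\eta<c_0/2$.
By \eqref{eq:derivatives}, for a small $c \in (0,\frac12)$ independent of $t_1$, $x_1$ and $\eta$, we have $\sigma \leq 2 \eta$ in the cylinder
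\[
 \big[ t_1 - c \eta t_1^{b+1} , t_1 \big] \times B \big( x_1 , c \eta t_1^{b+\frac12} \big) .
\]
As $2\eta<c_0$, this cylinder is contained in $[t_1/2,t_1] \times \O_1$.
In it, $W(F) \geq c \eta^{-q}$ and $m(t) \geq c t_1^{\beta-1}$.
Consequently,
\[
 I(u) \geq c \, \eta^{n+1-q} \, t_1^{(n+1) b + \frac{n}{2} + \beta} ,
\]
that is, $\eta \geq c t_1^{\kappa}$.
This shows that $\sigma(t,x) \geq c t^{\kappa}$ in $(0,1] \times \Rn$.
By \eqref{eq:derivatives}, the bound persists, with a smaller $c$, up to some $t_0>1$.
Finally, $\det F$ is continuous, does not vanish and is positive for large $|x|$, so it is positive everywhere.
The last assertion is Hadamard's theorem.
\end{proof}

The averages of $u$ approach $u$ faster than their inverses degenerate.
This is the reason for the following result.

\begin{teo}\label{th:invertibility}
Let $u \in \A$ satisfy $I_{\d} (u) < \infty$.
Then $u$ is injective outside a set of measure zero.
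More precisely, for each $\theta \in (\frac{2\kappa}{s}, 1)$ there exist $C>0$ and a nonnegative $M \in L^p (\Rn)$ such that
\[
 |x-y| \leq C \big( 1 + M(x) + M(y) \big)^{\theta} \, |u(x) - u(y)|^{1-\theta}
\]
for all $x, y \in \Rn$ with $M(x) + M(y) < \infty$ and $|u(x)-u(y)| \leq 1$.
\end{teo}
\begin{proof}
Let $\d=1$, $u=g+w$ and $\gamma = \kappa/\theta$, so that $\kappa < \gamma < \frac{s}{2}$.
By Lemma \ref{le:scales}, the function
\[
 M = \sum_{k=0}^{\infty} 2^{k \gamma} \, | w - Q_{2^{-k}} * w |
\]
belongs to $L^p (\Rn)$.
Since $|g - Q_t * g| \leq C \sqrt{t}$, we have $|u - Q_t * u| \leq t^{\gamma} (C + M)$ for $t = 2^{-k}$.
Set $L = 1 + M(x) + M(y)$ and $\ell = |u(x)-u(y)|$.
By Proposition \ref{pr:pointwise},
\[
 |x-y| \leq C t^{-\kappa} \, | Q_t * u (x) - Q_t * u (y) | \leq C \left( t^{-\kappa} \ell + t^{\gamma-\kappa} L \right)
\]
for $t = 2^{-k}$.
The resulting bound on $|x-y|$ holds for all $t \in (0,1]$ after enlarging $C$.
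If $\ell=0$ we let $t \to 0$ and get $x=y$.
If $0<\ell \leq 1$ we take $t = (\ell/L)^{1/\gamma}$.
\end{proof}

We now check that injectivity has not been gained by excluding singularities.
The additional assumption in the next result is satisfied by \eqref{eq:example} when $p \geq n-1$, whatever the value of $q$.

\begin{prop}\label{pr:singular}
Assume that $W(F) \leq C |F|^p$ for all symmetric $F$ with eigenvalues at least $\frac12$.
Let $g = \id$ and $0 \in \O$, and let $\e>0$ be small.
\begin{enumerate}[label=\alph*)]
\item\label{item:crack} If $sp<1$, there is $u \in \A$ with $I_{\d} (u)<\infty$ and $u(x) = x + \e \frac{x_1}{|x_1|} e_1$ near $0$.
\item\label{item:cavity} If $sp<n$, there is $u \in \A$ with $I_{\d} (u)<\infty$ and $u(x) = x + \e \frac{x}{|x|}$ near $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a nonnegative $\zeta \in C^{\infty}_c (\O)$ equal to $1$ near $0$.
Let $u = \id + w$ with $w = \e \nabla (\zeta \psi)$, where $\psi(x) = |x_1|$ in case \ref{item:crack} and $\psi(x) = |x|$ in case \ref{item:cavity}.
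As $\psi$ is convex and Lipschitz, $D^2 (\zeta \psi)$ is the sum of a positive semidefinite measure and a bounded function.
Hence, for small $\e$, all the matrices $G^{\d}_t u (x)$ are symmetric with eigenvalues at least $\frac12$, and it remains to see that $[w]_{\d} < \infty$.

In case \ref{item:crack} put $r=1$; then $Dw$ is a finite measure.
In case \ref{item:cavity} choose $r$ such that $\max \{ 1, sp \} < r < \min \{ p,n \}$; then $Dw \in L^r$.
In both cases $\| G^{\d}_t w \|_r \leq C$, while $\| G^{\d}_t w \|_{\infty} \leq C t^{-1/2}$ because $w$ is bounded.
Thus $\| G^{\d}_t w \|_p^p \leq C t^{-(p-r)/2}$, which is integrable against $m$ since $r>sp$.
\end{proof}

Theorem \ref{th:invertibility} is false without a lower bound on $q$ in terms of $s$ and $p$.
To see this, let $g=\id$, $\O = B(0,4)$ and $u(x) = \rho(|x|) \frac{x}{|x|}$, where $\rho$ is smooth, nondecreasing, constant in $[1,2]$, and equal to the identity near $0$ and in $[3,\infty)$.
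This deformation collapses an annulus onto a sphere.
The matrix $Du(y)$ is bounded and symmetric, and $\xi \cdot Du(y) \, \xi \geq c \dist (y, \R \xi)^2$ for all unit vectors $\xi$ and $y \in \O_{2\d}$.
Averaging, we obtain $|(G^{\d}_t u)^{-1}| \leq C/t$ in $\O_{\d}$.
Therefore, $u$ has finite energy for $W(F) = 1 + \|F\|^p + \|F^{-1}\|^q$ whenever $q<\beta$.

\section{Approximation by diffeomorphisms}\label{se:approximation}

From now on, with the exception of Theorem \ref{th:existence}, we assume that $\O$ is star-shaped with respect to every point of a ball, which we take to be $B(0,r_0)$.
This covers all convex domains, and it implies that
\begin{equation}\label{eq:star}
 \O + B(0, (\lambda-1) r_0) \subset \lambda \O \qquad \text{for all } \lambda>1 .
\end{equation}

Let $\d=1$ and fix $u = g+w \in \A$ with $I(u)<\infty$.
Constants may depend on $u$.
With $F$ as in \eqref{eq:F}, define
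\[
 e(t) = \int_{\O_1} W(F(t,x)) \, dx , \qquad J(\tau) = \int_0^1 e(t) \, m(t-\tau) \, dt \quad (\tau \geq 0) .
\]
Then $J(0) = I(u)$ and, by Proposition \ref{pr:pointwise}, $e$ is continuous in $(0,t_0]$.

We regularize $u$ with the heat flow, and restore the boundary condition with a dilation and a cut-off.
For small $\tau>0$ set
\[
 d = \tau^{\frac14} , \qquad \lambda = 1+d , \qquad z(x) = \frac{1}{\lambda} (H_{\tau} * w) (\lambda x) .
\]
By \eqref{eq:star} there is $\zeta \in C^{\infty}_c (\O)$ with $0 \leq \zeta \leq 1$, $|\nabla \zeta| \leq C/d$ and $\zeta = 1$ in $\lambda^{-1} \O + B(0, r_0 d/4)$.
We define
\[
 u^{\tau} = g + \zeta z , \qquad \text{and abbreviate} \quad t' = \lambda^2 t + \tau .
\]
The next lemma says that, for the nonlocal gradients, passing from $u$ to $u^{\tau}$ amounts to passing from $t$ to $t'$.

\begin{lem}\label{le:flow}
For all sufficiently small $\tau>0$:
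\begin{enumerate}[label=\alph*)]
\item\label{item:flowA} $| G_t u^{\tau} (x) - F(t', \lambda x) | \leq C \tau^{\frac14}$ for all $t \in [0,1]$ and $x \in \O_1$, where $G_0 = D$.
\item\label{item:flowB} $u^{\tau} \in \D$ and $\| u^{\tau} - u \|_p \leq C \tau^{\frac{s}{4}}$.
\item\label{item:flowC} $I (u^{\tau}) \leq (1 + C \tau^{\frac18}) \, J(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
We take $\tau$ so small that $\lambda^2 + \tau \leq t_0$.
In the support of $1-\zeta$ we have $\dist (\lambda x, \O) \geq r_0 d/4$.
Since $w$ vanishes outside $\O$ and $d^2/\tau = \tau^{-1/2}$, the Gaussian decay shows that the norms of $(1-\zeta) z$ in $L^p (\Rn)$ and in $W^{1,\infty} (\Rn)$ tend to zero faster than any power of $\tau$.
So in the estimates of \ref{item:flowA} and \ref{item:flowB} we may replace $\zeta z$ with $z$.

The semigroup property and the scaling of the heat kernel give the identity
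\[
 D (H_t * z) (x) = D (H_{t'} * w) (\lambda x) .
\]
On the other hand,
\[
 D (R_t * z) (x) = \lambda^{-n-1} \int_{\O} \int_{\Rn} w(y) \otimes \nabla R_t \Big( x - \frac{y+h}{\lambda} \Big) H_{\tau} (h) \, dh \, dy ,
\]
which, by \eqref{eq:R}, differs from $D (R_t * w) (x)$ by at most $C (d + \sqrt{\tau}) \leq C d$.
Therefore,
\[
 G_t u^{\tau} (x) = D (H_{t'} * w) (\lambda x) + B(t,x) + O(d) .
\]
As $B$ is Lipschitz and $\O_1$ is bounded, $B(t,x) = B(t',\lambda x) + O(d)$, and \ref{item:flowA} follows from \eqref{eq:F}.

Since $t' \geq \tau$, part \ref{item:flowA}, Proposition \ref{pr:pointwise} and \eqref{eq:kappa} show that
\begin{equation}\label{eq:P}
 G_t u^{\tau} (x) = F(t',\lambda x) + P F(t',\lambda x) \quad \text{with} \quad |P| \leq C \tau^{\frac14 - \kappa} \leq C \tau^{\frac18} .
\end{equation}
For $t=0$ this gives $\det Du^{\tau} > 0$ in $\O_1$, so $u^{\tau} \in \D$.
Now let $v = H_{d^2} * w$.
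By Lemma \ref{le:scales}, both $w$ and $H_{\tau} * w$ are within $C d^s$ of $v$ in $L^p (\Rn)$, and
\[
 \| v(\lambda \, \cdot) - v \|_{L^p (\O)} \leq C d \, \| Dv \|_p \leq C d^s .
\]
Hence $\| z - w \|_{L^p (\O)} \leq C d^s$, which completes \ref{item:flowB}.

The set $\O_1$ is star-shaped with respect to $0$, so $\lambda \O_1 \setminus \O_1$ has measure $(\lambda^n-1) |\O_1| \leq C d$.
In it, $W(F)$ is bounded.
As $e \geq |\O_1|$, we obtain
\begin{equation}\label{eq:dilation}
 \int_{\O_1} W (F(t',\lambda x)) \, dx \leq e(t') + Cd \leq (1+Cd) \, e(t') .
\end{equation}
Next, for any $a \in [0,1]$, a change of variables and the boundedness of $e$ in $[1,t_0]$ yield
\begin{equation}\label{eq:change}
 \int_0^1 \frac{e(t')}{(t')^{a}} \, m(t) \, dt = \lambda^{-2\beta} \int_{\tau}^{\lambda^2+\tau} \frac{e(t)}{t^{a}} \, m(t-\tau) \, dt \leq \int_0^1 \frac{e(t)}{t^{a}} \, m(t-\tau) \, dt + C d .
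\end{equation}
Part \ref{item:flowC} follows from \eqref{eq:P}, Lemma \ref{le:W}, \eqref{eq:dilation} and \eqref{eq:change} with $a=0$, because $J(\tau) \geq |\O_1| (1-\tau)^{\beta}$.
\end{proof}

We will also need the lower semicontinuity of the energy, which holds for any $\O$.

\begin{lem}\label{le:lsc}
If $u_j, u \in \A$ and $u_j \rightharpoonup u$ weakly in $L^p (\O,\Rn)$, then $I_{\d} (u) \leq \liminf_{j \to \infty} I_{\d} (u_j)$.
\end{lem}
\begin{proof}
Since $\nabla Q^{\d}_t$ is bounded, $G^{\d}_t u_j (x) \to G^{\d}_t u (x)$ for every $t>0$ and $x$.
We conclude by the lower semicontinuity of $W$ and Fatou's lemma.
\end{proof}

The absence of a Lavrentiev gap is now immediate.

\begin{teo}\label{th:density}
For every $u \in \A$ with $I_{\d} (u) < \infty$ there is a sequence $\{ u_j \} \subset \D$ such that $u_j \to u$ in $L^p (\O,\Rn)$ and $I_{\d} (u_j) \to I_{\d} (u)$.
In particular, $\inf_{\A} E_{\d} = \inf_{\D} E_{\d}$.
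\end{teo}
\begin{proof}
Let $\d=1$.
By Lemma \ref{le:weight}\,\ref{item:weightA},
\begin{equation}\label{eq:averageJ}
 \frac1T \int_T^{2T} | J(\tau) - J(0) | \, d\tau \leq C \int_0^1 e(t) \, m(t) \min \left\{ 1, \frac{T}{t} \right\} dt ,
\end{equation}
and the right-hand side tends to zero with $T$ by dominated convergence.
Thus $J(\tau_j) \to I(u)$ for some sequence $\tau_j \to 0$.
By Lemmas \ref{le:flow} and \ref{le:lsc}, the maps $u_j = u^{\tau_j}$ have the required properties.
\end{proof}

\section{Minimizers and equilibrium equations}\label{se:equilibrium}

The existence of minimizers requires no convexity of $W$ and no condition on the shape of $\O$.

\begin{teo}\label{th:existence}
There exists a minimizer of $E_{\d}$ in $\A$.
Every minimizer is injective outside a set of measure zero.
\end{teo}
\begin{proof}
We have $E_{\d} (g) < \infty$.
As $p>1$, Lemma \ref{le:scales}\,\ref{item:scalesB} shows that $E_{\d}$ is bounded below and that minimizing sequences are bounded in $L^p (\O,\Rn)$.
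A subsequence converges weakly to an element of $\A$, which is a minimizer by Lemma \ref{le:lsc}.
Its injectivity is given by Theorem \ref{th:invertibility}.
\end{proof}

We say that $u \in \A$ is a local minimizer if $E_{\d} (u)$ is finite and $E_{\d} (u) \leq E_{\d} (v)$ for all $v \in \A$ close to $u$ in $L^p (\O,\Rn)$.
Set $\omega = \min \{ \frac18, \frac{s}{4} \}$.
Local minimizers enjoy the following gain of integrability at small scales, which amounts to $2a/p$ additional derivatives.

\begin{prop}\label{pr:gain}
Let $u$ be a local minimizer of $E_{\d}$ in $\A$, and let $0<a<\min \{ \omega, \beta \}$.
Then
\[
 \int_0^1 \int_{\O_{\d}} W \big( G^{\d}_t u \big) \, dx \; t^{-a} m(t) \, dt < \infty .
\]
\end{prop}
\begin{proof}
Let $\d=1$, and keep the notation of Section \ref{se:approximation}.
For small $\tau$ we have $E(u) \leq E(u^{\tau})$, so, by Lemma \ref{le:flow},
\[
 J(0) \leq (1 + C \tau^{\frac18}) \, J(\tau) + C \tau^{\frac{s}{4}} .
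\]
Since $J \geq 0$, it follows that $J(0) - J(\tau) \leq C \min \{ \tau^{\omega}, 1 \}$ for all $\tau>0$.
As $0<a<\omega$,
\[
 \int_{\eta}^{\infty} \frac{J(0) - J(\tau)}{\tau^{1+a}} \, d\tau \leq C \qquad \text{for all } \eta \in (0,1) .
\]
The function $J$ vanishes in $[1,\infty)$ and is integrable in $(\eta,1)$ by \eqref{eq:averageJ}.
Hence Fubini's theorem applies, and Lemma \ref{le:weight}\,\ref{item:weightB} gives
\[
 c \int_{\eta}^1 e(t) \, t^{-a} m(t) \, dt \leq \int_0^1 e(t) \int_{\eta}^{\infty} \frac{m(t) - m(t-\tau)}{\tau^{1+a}} \, d\tau \, dt \leq C .
\]
It only remains to let $\eta \to 0$.
\end{proof}

We can now prove the main result of the article.

\begin{teo}\label{th:EL}
Assume \ref{W1}--\ref{W3} and \eqref{eq:kappa}, and let $\O$ be star-shaped with respect to a ball.
Let $u$ be a local minimizer of $E_{\d}$ in $\A$.
Then
\begin{equation}\label{eq:stress}
 \int_0^1 \int_{\O_{\d}} \big| DW (G^{\d}_t u) \big| \, dx \; m(t) \, dt < \infty
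\end{equation}
and, for every $\f \in C^{\infty}_c (\O,\Rn)$,
\begin{equation}\label{eq:EL}
 \int_0^1 \int_{\O_{\d}} DW (G^{\d}_t u) \cdot G^{\d}_t \f \, dx \; m(t) \, dt = \int_{\O} f \cdot \f \, dx .
\end{equation}
Consequently, the stress $S = \int_0^1 Q^{\d}_t * DW (G^{\d}_t u) \, m(t) \, dt$ belongs to $L^1 (\O,\Rnn)$, and $\diver S + f = 0$ in $\O$ in the sense of distributions.
\end{teo}
\begin{proof}
Let $\d=1$, and keep the notation of Section \ref{se:approximation}.
By \eqref{eq:kappa} we can fix $a$ with $\kappa < a < \min \{ \omega, \beta \}$.
Lemma \ref{le:W} and Proposition \ref{pr:pointwise} give $|DW(F(t,x))| \leq C t^{-\kappa} W(F(t,x))$, so \eqref{eq:stress} follows from Proposition \ref{pr:gain}.

We first select good times for the heat flow.
By \eqref{eq:averageJ}, the inequality $\min \{ 1, T/t \} \leq (T/t)^a$, Lemma \ref{le:weight}\,\ref{item:weightA} and Proposition \ref{pr:gain}, the averages over $(T,2T)$ of the nonnegative function
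\[
 \tau \mapsto \frac{| J(\tau) - J(0) |}{\tau^{a}} + \int_0^1 \frac{e(t)}{t^{a}} \, m(t-\tau) \, dt
\]
are bounded as $T \to 0$.
So this function is bounded along some sequence $\tau \to 0$, to which we restrict ourselves.
By Lemma \ref{le:flow} and \eqref{eq:change}, along this sequence,
\begin{equation}\label{eq:good}
 E(u^{\tau}) \leq E(u) + C \tau^a \qquad \text{and} \qquad \int_0^1 \frac{e(t')}{(t')^{a}} \, m(t) \, dt \leq C .
\end{equation}

Now fix $\f \in C^{\infty}_c (\O,\Rn)$ and set $\e = \tau^{\frac{a+\kappa}{2}}$, so that $\tau^a / \e \to 0$ and $\e / \tau^{\kappa} \to 0$.
For $\theta \in [0,1]$ define
\[
 F_{\tau,\theta} (t,x) = G_t u^{\tau} (x) + \theta \e \, G_t \f (x) , \qquad (t,x) \in (0,1] \times \O_1 .
\]
Since $|G_t \f| \leq \| D \f \|_{\infty}$, we have, as in \eqref{eq:P},
\[
 F_{\tau,\theta} (t,x) = F(t',\lambda x) + P F(t',\lambda x) \quad \text{with} \quad |P| \leq C \big( \tau^{\frac14} + \e \big) \tau^{-\kappa} \to 0 .
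\]
Thus, for small $\tau$, the matrix $F_{\tau,\theta} (t,x)$ is in $\Rnn_+$, and Lemma \ref{le:W} and Proposition \ref{pr:pointwise} show that
\[
 | DW (F_{\tau,\theta} (t,x)) | \leq C (t')^{-\kappa} \, W (F(t',\lambda x)) .
\]
Combining this with \eqref{eq:dilation} and \eqref{eq:good} we find that, for every $\eta \in (0,1]$,
\begin{equation}\label{eq:tail}
 \int_0^{\eta} \int_{\O_1} | DW (F_{\tau,\theta}) | \, dx \; m(t) \, dt \leq C \int_0^{\eta} (t')^{a-\kappa} \, \frac{e(t')}{(t')^{a}} \, m(t) \, dt \leq C (\eta + \tau)^{a-\kappa} .
\end{equation}
In $[\eta,1] \times \O_1$, the function $F$ takes values in a compact subset of $\Rnn_+$, and $F_{\tau,\theta} \to F$ uniformly in $(\theta,t,x)$, by Lemma \ref{le:flow}\,\ref{item:flowA} and \eqref{eq:derivatives}.
Together with \eqref{eq:tail} and \eqref{eq:stress}, this allows us to pass to the limit in
\[
 \frac{E(u^{\tau} + \e \f) - E(u^{\tau})}{\e} = \int_0^1 \int_0^1 \int_{\O_1} DW (F_{\tau,\theta}) \cdot G_t \f \, dx \; m(t) \, dt \, d\theta - \int_{\O} f \cdot \f \, dx .
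\]
The limit is the left-hand side of \eqref{eq:EL} minus its right-hand side.
On the other hand, $u^{\tau} + \e \f$ belongs to $\A$ and tends to $u$ in $L^p$.
By minimality and \eqref{eq:good},
\[
 \frac{E(u^{\tau} + \e \f) - E(u^{\tau})}{\e} \geq \frac{E(u) - E(u^{\tau})}{\e} \geq - C \, \frac{\tau^a}{\e} \to 0 .
\]
So that limit is nonnegative, and replacing $\f$ with $-\f$ we obtain \eqref{eq:EL}.
The last assertion follows from \eqref{eq:stress} and Fubini's theorem, since $G_t \f = Q_t * D\f$ and $Q_t$ is an even probability density.
\end{proof}

It is worth comparing Theorem \ref{th:EL} with the earlier results of this type.
In \cite{BeCuMo24} the variation $u + \e \f$ is admissible because $W$ is finite everywhere, and in \cite{HeKr09} because $\det Du$ is continuous and bounded away from zero.
Here we do not know that $u + \e \f$ has finite energy for any $\e \neq 0$, nor that $u$ has a weak gradient.
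We also note that, as in \cite{BeCuMo24}, cracks and cavities are admissible competitors; we do not claim that a given load produces a singular minimizer.

\section{From nonlocal to classical hyperelasticity}\label{se:localization}

We end by identifying the limit of the model as the horizon vanishes.
For $u \in \A$ define
\[
 I_0 (u) = \inf \left\{ \liminf_{j \to \infty} \int_{\O} W(Dv_j) \, dx : \ v_j \in \D , \ v_j \to u \text{ in } L^p (\O,\Rn) \right\} .
\]
Condition \eqref{eq:kappa} is not needed in this section, and constants are independent of $\d$.

\begin{teo}\label{th:Gamma}
Endow $\A$ with the strong topology of $L^p (\O,\Rn)$.
As $\d \to 0$:
\begin{enumerate}[label=\alph*)]
\item\label{item:GammaA} Every sequence $u_{\d} \in \A$ with $\sup_{\d} I_{\d} (u_{\d}) < \infty$ has a subsequence converging to some $u \in \A$ with $u - g \in W^{1,p} (\Rn,\Rn)$.
\item\label{item:GammaB} $I_{\d}$ $\Gamma$-converges to $I_0$.
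\item\label{item:GammaC} The minima of $E_{\d}$ converge to the minimum of $I_0 (u) - \int_{\O} f \cdot u \, dx$ in $\A$, and, up to a subsequence, minimizers converge to a minimizer.
\end{enumerate}
\end{teo}
\begin{proof}
Let $u_{\d} = g + w_{\d}$ have bounded energy.
As $m$ is a probability density, there is $t = t(\d) \in (0,1)$ such that $v_{\d} = Q^{\d}_t * u_{\d}$ satisfies
\begin{equation}\label{eq:goodscale}
 \int_{\O_{\d}} W (Dv_{\d}) \, dx \leq I_{\d} (u_{\d}) .
\end{equation}
Set $g_{\d} = Q^{\d}_t * g$, so that $|g_{\d} - g| + |Dg_{\d} - Dg| \leq C \d$.
The functions $v_{\d} - g_{\d} = Q^{\d}_t * w_{\d}$ lie in $C^{\infty}_c (\O_{\d},\Rn)$ and are bounded in $W^{1,p} (\Rn,\Rn)$, by \eqref{eq:goodscale} and \ref{W2}.
By Lemma \ref{le:scales}, they are within $C\d$ of $w_{\d}$ in $L^p$.
Rellich's theorem gives \ref{item:GammaA}.

For the lower bound in \ref{item:GammaB}, assume in addition that $u_{\d} \to u$.
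By Proposition \ref{pr:pointwise}, $v_{\d}$ and $g_{\d}$ are orientation-preserving diffeomorphisms of $\Rn$.
We correct the boundary values of $v_{\d}$ by composition.
Let $\lambda = 1 + \d/r_0$, so that $\O_{\d} \subset \lambda \O$ by \eqref{eq:star}, and define
\[
 y_{\d} (x) = g_{\d}^{-1} (v_{\d} (\lambda x)) , \qquad \tilde{v}_{\d} (x) = g \big( \lambda^{-1} y_{\d} (x) \big) .
\]
The diffeomorphism $g_{\d}^{-1} \circ v_{\d}$ is the identity outside a compact subset of $\O_{\d}$.
Hence $\tilde{v}_{\d} \in \D$ and $y_{\d} (\O) = \lambda \O$.
In particular, $y_{\d}$ is uniformly bounded in $\O$, so for $x \in \O$ we have $|\tilde{v}_{\d} (x) - v_{\d} (\lambda x)| \leq C \d$ and
\[
 D \tilde{v}_{\d} (x) = Dg \big( \lambda^{-1} y_{\d} (x) \big) \, Dg_{\d} (y_{\d} (x))^{-1} \, Dv_{\d} (\lambda x) = Dv_{\d} (\lambda x) + P \, Dv_{\d} (\lambda x) , \qquad |P| \leq C \d .
\]
The first estimate shows that $\tilde{v}_{\d} \to u$ in $L^p (\O,\Rn)$.
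In $\lambda \O \setminus \O_{\d}$, which has measure at most $C\d$, the function $W(Dv_{\d})$ is bounded.
So the second estimate, Lemma \ref{le:W} and \eqref{eq:goodscale} give
\[
 \int_{\O} W (D \tilde{v}_{\d}) \, dx \leq (1 + C\d) \int_{\lambda \O} W (Dv_{\d}) \, dx \leq (1 + C \d) \big( I_{\d} (u_{\d}) + C \d \big) .
\]
Therefore, $I_0 (u) \leq \liminf_{\d \to 0} I_{\d} (u_{\d})$.

For the upper bound, let $v \in \D$.
Then $G^{\d}_t v \to Dv$ uniformly in $(t,x)$ and $|\O_{\d} \setminus \O| \to 0$, so $I_{\d} (v) \to \int_{\O} W(Dv) \, dx$.
Since the $\Gamma$-upper limit is lower semicontinuous, it does not exceed $I_0$.
This proves \ref{item:GammaB}.

Finally, the load is a continuous perturbation, and minimizers of $E_{\d}$ have bounded $I_{\d}$, by comparison with $g$ and Lemma \ref{le:scales}\,\ref{item:scalesB}.
Thus \ref{item:GammaC} follows from \ref{item:GammaA} and \ref{item:GammaB}.
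\end{proof}

Suppose that $\int_{\O} W(Du) \, dx$ is sequentially weakly lower semicontinuous in $W^{1,p}$, as happens for \eqref{eq:example} with $p>n$ by \cite{Ball77}.
Then $I_0 (u) \geq \int_{\O} W(Du) \, dx$, with equality for all $u \in \D$ and for all limits in energy of such maps.
The nonlocal minima therefore converge to the minimum of \eqref{eq:classical} exactly when the classical problem has no Lavrentiev gap with respect to $\D$.
If it has one, the nonlocal model selects the infimum over diffeomorphisms.

\end{document}
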